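\documentclass{article}

\usepackage{amsthm,amsmath,amssymb,mathrsfs,dsfont,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Construction}[Definition]{Construction}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\kk}{\mathds{k}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\LMod}{\mathbf{LMod}}
\newcommand{\Bimod}{\mathbf{Bimod}}
\newcommand{\PR}{\mathbf{Pr}}
\newcommand{\TS}{\mathbf{2SVect}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
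\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\bS}{\boxtimes_{\cS}}

\title{On the Morita Connectedness of\\ Finite Tensor 2-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Over an algebraically closed field of characteristic zero, we prove that every finite tensor 2-category, semisimple or not, is Morita equivalent to the 2-category of modules over a finite braided tensor 1-category. This answers a question of D\'ecoppet. The proof rests on a structure theorem. After extending scalars to super vector spaces, every finite tensor 2-category is Morita equivalent to the product of a twisted group 2-category of a finite supergroup scheme with an invertible factor. The twist has a component with no semisimple counterpart, namely a quartic form on the odd part of the supergroup. We deduce that the resulting braided 1-category, which is always 3-dualizable, is fully dualizable exactly when the symmetric center of the endomorphisms of the unit is semisimple.
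\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Fusion 2-categories \cite{DR} serve as algebraic input for 4-dimensional topological field theories. Over an algebraically closed field of characteristic zero, their Morita theory is governed by two theorems of D\'ecoppet. Every fusion 2-category is Morita equivalent to a \emph{connected} one, that is, to $\Mod(\cB)$ for a braided fusion 1-category $\cB$ \cite{D9}, and every fusion 2-category is fully dualizable \cite{D10}. The first theorem underlies the classification of fusion 2-categories \cite{Class}, and has been extended to all fields of characteristic zero \cite{DSa}.

These results assume semisimplicity. In \cite[Remark 3.2.4]{D10}, D\'ecoppet predicts that finite tensor 2-categories, their non-semisimple counterparts, are 3-dualizable, and asks whether all of them are Morita equivalent to connected ones. Dualizability in the connected case is understood. A finite braided tensor 1-category is always 3-dualizable \cite{BJS}, and in characteristic zero it is fully dualizable if and only if its symmetric center is semisimple \cite{D25}. The question is therefore whether non-semisimple 2-categories supply any Morita classes that braided 1-categories do not. We prove that, in characteristic zero, they do not.

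The argument of \cite{D9} has two steps. One first de-equivariantizes to reach a 2-category graded by a finite group, and then kills the resulting cohomological twist by enlarging the group. Both steps break down without semisimplicity. The symmetric center is now controlled by a supergroup scheme with an infinitesimal part $V$, and de-equivariantization produces 2-categories that are no longer finite. Moreover, the twist acquires a component in $\mathrm{Sym}^4V^*$, which is not torsion and survives on every finite supergroup covering the given one. We deal with the first problem by working in a larger class of 2-categories, which we call artinian. We deal with the second by dividing the quartic form by the number of components and then applying tensor induction.

\subsection*{Results}

We call a monoidal 2-category $\fC$ a \emph{finite tensor 2-category} if its underlying 2-category consists of the modules over a direct sum of finite tensor 1-categories, its finite objects are closed under products and have duals, and its unit is simple. Definition \ref{def:tensor} gives the precise statement. We write $\Omega\fC$ for the braided 1-category of endomorphisms of the unit.

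\begin{maintheorem}[Thm.\ \ref{thm:main}]
Let $\fC$ be a finite tensor 2-category over an algebraically closed field of characteristic zero. There are a finite algebra $A$ in $\fC$ and a finite braided tensor 1-category $\cB$ such that $\Bimod_{\fC}(A)\simeq\Mod(\cB)$. In particular, $\fC$ is Morita equivalent to a connected finite tensor 2-category.
\end{maintheorem}

\noindent The main ingredient is a structure theorem, which holds for all artinian tensor 2-categories. It is the non-semisimple counterpart of \cite{JFY} and \cite[Theorem 4.1.6]{D9}. We write $\cS$ for the 1-category of super vector spaces.

\begin{maintheorem}[Thm.\ \ref{thm:structure}, Lem.\ \ref{lem:cohomology}]
Let $\fC$ be an artinian tensor 2-category. Then $\fC\boxtimes\Mod(\cS)$ is Morita equivalent to
\[\TS^{\pi}(\cG)\bS\Mod(\cA),\]
where $\cA$ is a finite braided tensor 1-category with symmetric center $\cS$, and $\cG=V\rtimes G$ is a finite supergroup scheme. The twist $\pi$ consists of a supercohomology class of the finite group $G$ and a $G$-invariant quartic form on $V$.
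\end{maintheorem}

\noindent Combining the first theorem with \cite{BJS,D25} gives a dualizability criterion that can be read off from $\Omega\fC$.

\begin{maintheorem}[Cor.\ \ref{cor:dualizable}]
Let $\fC$ be a finite tensor 2-category. A finite braided tensor 1-category $\cB$ as in the first theorem is 3-dualizable in the Morita 4-category of \cite{BJS}. It is fully dualizable if and only if the symmetric center of $\Omega\fC$ is semisimple.
\end{maintheorem}

\noindent We do not treat positive characteristic, and we do not construct a Morita 4-category of finite tensor 2-categories. For artinian tensor 2-categories that are not finite, we obtain Morita connectedness only under a condition on the quartic form (Remark \ref{rem:open}). A theory of finite tensor 2-categories has recently been put forward in \cite{DSZ}. We have not been able to compare its definitions and results with ours in detail, and nothing below depends on it.

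Several of our tools adapt known ideas. Lemma \ref{lem:kunneth} is a version of the key observation of \cite{JFY}. Killing a twist by a group extension goes back to \cite{WWW}, and was applied to fusion 2-categories in \cite{D9}. Tensor induction is modelled on the norm of \cite{Ev}. Lemma \ref{lem:points} is closely related to the main theorem of \cite{DSt}.

\section{Preliminaries}

Throughout, $\kk$ is an algebraically closed field of characteristic zero.

\subsection{Cocomplete 2-Categories}

Let $\PR$ be the symmetric monoidal $(2,1)$-category of presentable $\kk$-linear 1-categories and cocontinuous linear functors. Finite 1-categories, in the sense of \cite{EGNO}, are always ind-completed. By a \emph{2-category} we mean an $\infty$-category with small colimits on which $\PR$ acts compatibly with colimits. Its $Hom$-1-categories are the enriched $Hom$'s. A \emph{2-functor} is required to preserve colimits and the action of $\PR$. We write $\boxtimes$ for the tensor product of 2-categories, and a monoidal 2-category is an algebra for $\boxtimes$.

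All our 2-categories are of the form $\Mod(\cC)$, the right modules over an algebra $\cC$ in $\PR$. We use the following facts from \cite[Sections 4.8.4 and 4.8.5]{HA}. Here $\mathscr{C}$ is a monoidal $\infty$-category with compatible colimits, and $\mathscr{N}$ is a right module over it.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} For an algebra $A$ in $\mathscr{C}$, the product $\mathscr{N}\boxtimes_{\mathscr{C}}\Mod_{\mathscr{C}}(A)$ is the category of right $A$-modules in $\mathscr{N}$. The module endofunctors of $\LMod_{\mathscr{C}}(A)$ are given by $\Bimod_{\mathscr{C}}(A)$. In particular, 2-functors $\Mod(\cC)\rightarrow\Mod(\cC')$ are bimodule 1-categories. Further, $\Mod$ preserves tensor products and relative tensor products.
\item\label{H2} Let $N$ be an object of $\mathscr{N}$ such that $N\otimes(-)$ has a conservative, cocontinuous, $\mathscr{C}$-linear right adjoint. Then $\mathscr{N}\simeq\LMod_{\mathscr{C}}(\underline{End}(N))$. If $\mathscr{C}$ is symmetric, $\mathscr{N}$ is an algebra over it, and $N$ is its unit, then $\underline{End}(N)$ is an $E_2$-algebra and this equivalence is monoidal. Taking modules is fully faithful on $E_2$-algebras.
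\end{enumerate}

\noindent An object $X$ of a 2-category is a \emph{generator} if $Hom(X,-)$ is a conservative 2-functor to $\PR$. The 2-category is then $\Mod(End(X))$ by \ref{H2}.

Given an algebra $T$ in $End(X)$, we write $X_T$ for the object of $T$-modules in $X$. It is built from $X$ by colimits and the action of $\PR$, so that every 2-functor preserves it. The 1-categories $Hom(X_T,Y)$ and $Hom(Y,X_T)$ consist of the $T$-modules in $Hom(X,Y)$ and in $Hom(Y,X)$. It follows that, in a monoidal 2-category, $X_T$ has duals if $X$ does, namely $(X_T)^{\vee}=(X^{\vee})_{T^{\vee}}$.

\begin{Lemma}\label{lem:morita}
Let $A$ be an algebra in $\mathscr{C}$ with a dual $A^{\vee}$ such that $A^{\vee}\otimes(-)$ is right adjoint to $A\otimes(-)$. If $A^{\vee}\otimes(-)$ is conservative, then $\Mod_{\mathscr{C}}(A)$ is an invertible bimodule between $\mathscr{C}$ and $\mathscr{D}:=\Bimod_{\mathscr{C}}(A)$.
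\end{Lemma}
\begin{proof}
We have $\LMod_{\mathscr{C}}(A)\boxtimes_{\mathscr{C}}\Mod_{\mathscr{C}}(A)\simeq\mathscr{D}$ by \ref{H1}. The forgetful functor $\mathscr{D}\rightarrow\Mod_{\mathscr{C}}(A)$ has the right adjoint $A^{\vee}\otimes(-)$, which is conservative, cocontinuous, and $\mathscr{D}$-linear. By \ref{H2}, $\Mod_{\mathscr{C}}(A)$ is thus the category of modules over the algebra $A^{\vee}\otimes A$ in $\mathscr{D}$. Hence $\Mod_{\mathscr{C}}(A)\boxtimes_{\mathscr{D}}\LMod_{\mathscr{C}}(A)$ is monadic over $\LMod_{\mathscr{C}}(A)$, with monad $(A^{\vee}\otimes A)\otimes_A(-)$. But $\mathscr{C}$ is monadic over $\LMod_{\mathscr{C}}(A)$ through $A^{\vee}\otimes(-)$, with the same monad. The pairing $\otimes_A$ matches the free modules on the two sides, so it is an equivalence.
\end{proof}

\subsection{Finite Tensor 1-Categories}

A finite tensor 1-category $\cT$ has simple unit by convention. We will use the following results.

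\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} An algebra of finite length in $\cT$ has a largest nilpotent ideal, the quotient by which is a finite product of simple algebras. Simple algebras are exact \cite{CSZ}. The bimodules over a simple algebra therefore form a finite tensor 1-category with the same Frobenius--Perron dimension as $\cT$ \cite{EGNO}. If $\cT$ is braided, the modules over a simple commutative algebra form a finite tensor 1-category \cite{SY}.
\item\label{T2} Every finite $\cT$-module 1-category consists of the modules over an algebra of finite length \cite{DSPS}. By Lemma \ref{lem:morita}, every non-zero finite module $X$ is a generator of $\Mod(\cT)$. The proof of that lemma also shows that a module $Y$ is finite if and only if $Hom(X,Y)$ is.
\end{enumerate}

Let $e$ be the odd line in $\cS$. The adjective \emph{super} means that $\PR$ is replaced by $\Mod(\cS)$, and $\boxtimes$ by $\bS$. Thus a super tensor 1-category is a finite tensor 1-category $\cA$ with a braided functor $\cS\rightarrow\cZ(\cA)$. We write $\cZ_{\cS}(\cA)$ for the centralizer of $\cS$ in $\cZ(\cA)$, and $\cZ_{(2)}$ for the symmetric center.

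An object of $\cZ(\cA)$ lying over the unit has trivial self-braiding. Hence $e$ does not map to the unit, and $\cS\rightarrow\cA$ is fully faithful. The product $\cA_1\bS\cA_2$ is the de-equivariantization of $\cA_1\boxtimes\cA_2$ by $e\boxtimes e$. It is therefore a super tensor 1-category, of dimension $\frac12\mathrm{FPdim}(\cA_1)\mathrm{FPdim}(\cA_2)$.

\begin{enumerate}[label=(T\arabic*),start=3]
\item\label{T3} We have $\cZ_{(2)}(\cZ_{\cS}(\cA))=\cS$ \cite{Shi}. If $\cA$ is braided and $\cZ_{(2)}(\cA)=\cS$, then $\cA\bS\cA^{rev}\simeq\cZ_{\cS}(\cA)$ \cite{D25}.
\end{enumerate}

\noindent The next lemma is a form of the construction of graded extensions in \cite{ENO}.

\begin{Lemma}\label{lem:coinvariants}
Let a finite group $\Gamma$ act on $\Mod(\cT)$, preserving finite modules. The image of the regular module $P$ generates the 2-category of coinvariants, and its endomorphisms form a finite tensor 1-category.
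\end{Lemma}
\begin{proof}
By \ref{H1}, the coinvariants are the modules over the monad $\boxplus_{\gamma}\gamma$. So the image of $P$ is a generator, and its endomorphisms are $\oplus_{\gamma}Hom(P,\gamma P)$. This 1-category is finite and has simple unit. Each $\gamma P$ is finite with simple identity, hence exact by \ref{T1}. Every 1-morphism $P\rightarrow\gamma P$ of finite length thus has both adjoints, and these provide the duals.
\end{proof}

\subsection{Artinian 2-Categories}

\begin{Definition}
A monoidal 1-category is \emph{artinian} if it is of the form $\cC=\cT_K$. Here $\cT$ is a finite direct sum of finite tensor 1-categories, $K$ is a commutative algebra of finite length in $\cZ(\cT)$, and $\cT_K$ denotes the $K$-modules in $\cT$. An \emph{artinian 2-category} is a 2-category $\Mod(\cC)$ with $\cC$ artinian, together with its class of \emph{finite objects}, which are the finite module 1-categories. It is a \emph{finite 2-category} if one can take $\cC=\cT$.
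\end{Definition}

The projective objects of finite length in $\cC$ are the summands of the objects $Q\otimes K$ with $Q$ projective of finite length in $\cT$. They are closed under tensor products, and they have duals, which are again projective.

As in \ref{T2}, the finite objects are the $P_T$, where $P$ is the regular module and $T$ is an algebra of finite length. Thus $Hom(X,-)$ is a 2-functor for every finite $X$, and $Hom$-1-categories between finite objects are finite. A 2-functor between artinian 2-categories preserves finite objects as soon as it sends $P$ to a finite object. Replacing $P$ by a finite generator with artinian endomorphisms does not change the class of finite objects.

\begin{Lemma}\label{lem:closure}
Let $\cB$ be a finite braided tensor 1-category, and let $\cC_1$, $\cC_2$ be artinian, with braided functors $\cB\rightarrow\cZ(\cC_1)$ and $\cB^{rev}\rightarrow\cZ(\cC_2)$. Then $\cC_1\boxtimes_{\cB}\cC_2$ is artinian.
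\end{Lemma}
\begin{proof}
The product $\cC_1\boxtimes\cC_2$ is artinian, say equal to $\cT_K$. The relative product consists of the modules in it over the image of the canonical commutative algebra $\int^XX^*\boxtimes X$ of $\cB\boxtimes\cB^{rev}$ (see \cite[Section 4]{BJS}). As $\cZ(\cT_K)$ consists of the local $K$-modules in $\cZ(\cT)$ \cite{Sch}, this image is a commutative algebra $K'$ of finite length in $\cZ(\cT)$. The relative product is $\cT_{K'}$.
\end{proof}

Let $J$ be the largest nilpotent ideal of $K$ in $\cZ(\cT)$, and write $K/J=\prod_iK_i$ with each $K_i$ simple. We call the full sub-2-categories $\Mod(\cT_{K_i})$ the \emph{closed points} of $\Mod(\cC)$. For any module $W$, the full sub-1-category $W^i:=W_{K_i}$ consists of the objects killed by the kernel of $K\rightarrow K_i$. It is closed under subquotients. For $Y$ in the $i$-th closed point, we have
\[Hom(Y,W)=Hom(Y,W^i),\qquad Hom(W,Y)=Hom(W^i,Y).\]
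A finite object is called \emph{simple} if its identity 1-morphism is simple.

\begin{Lemma}\label{lem:points}
A closed point contains a simple object, and is generated by any of its non-zero finite objects. A simple object $X$ lies in a closed point, and $End(X)$ is a finite tensor 1-category whose Frobenius--Perron dimension depends only on that point.
\end{Lemma}
\begin{proof}
Write $X=P_T$, so that $X$ is simple exactly when the algebra $T$ is. In that case the nilpotent ideal $JT$ vanishes, so $X$ lies in a closed point. We may therefore assume that $K$ is simple and that $\cT$ has a single summand. Any simple quotient of the algebra $K$ in $\cT$ then gives a simple object.

For a $\cC$-$\cT$-bimodule $\mathcal{N}$, we have $Fun_{\cC\text{-}\cT}(\cC,\mathcal{N})=Fun_{\cT\text{-}\cT}(\cT,\mathcal{N})$. By \ref{T2}, $\cC$ thus generates the 2-category of $\cC$-$\cT$-bimodules. Its endomorphisms are $\cZ(\cT)_K$, a finite tensor 1-category by \ref{T1}. It follows from \ref{T2} that $X\boxtimes\cT$ is a generator of this 2-category for every non-zero finite $\cC$-module $X$. As $\mathbf{Vect}$ is a retract of $\cT$ in $\PR$, the 2-functor $(-)\boxtimes\cT$ is conservative. Hence $X$ is a generator.

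If $X$ is simple, then $End(X)\boxtimes\cT$ has simple unit, and is therefore a finite tensor 1-category by \ref{T1}. For $M$ in $End(X)$ of finite length, the left exact functor $Hom(\mathds{1},M\otimes-)$ is represented by an object $M'$. Then $M'\boxtimes\mathds{1}$ represents the same functor as the dual of $M\boxtimes\mathds{1}$, so $M'$ is dual to $M$. The other dual is obtained likewise. The last claim follows from \ref{T1}.
\end{proof}

\subsection{Finite Tensor 2-Categories}

\begin{Definition}\label{def:tensor}
An \emph{artinian tensor 2-category} is an artinian 2-category $\fC$ with a monoidal structure $\Box$ such that the unit $I$ is simple, products of finite objects are finite, and every finite object has a right and a left dual, both finite. It is a \emph{finite tensor 2-category} if its underlying 2-category is finite.
\end{Definition}

By Lemma \ref{lem:points}, $\Omega\fC:=End(I)$ is a finite braided tensor 1-category, and $\Mod(\Omega\fC)\rightarrow\fC$ is the inclusion of the closed point containing $I$. We write $W^0$ for the part of an object $W$ lying in this closed point. We say that $\fC$ is \emph{connected} if $\fC=\Mod(\Omega\fC)$.

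\begin{Example}
For any finite braided tensor 1-category $\cB$, the 2-category $\Mod(\cB)$ is a connected finite tensor 2-category. A fusion 2-category is the 2-category of finite semisimple modules over a multifusion 1-category \cite{DR}, and passing to all modules gives a finite tensor 2-category. Finite tensor 2-categories are closed under $\boxtimes$.
\end{Example}

\begin{Lemma}\label{lem:algebra}
For every non-zero finite algebra $A$ in an artinian tensor 2-category $\fC$, the bimodule 2-category $\Mod_{\fC}(A)$ between $\fC$ and $\Bimod_{\fC}(A)$ is invertible.
\end{Lemma}
\begin{proof}
We have $Hom(A^{\vee},I)=Hom(I,A)\neq0$. So $(A^{\vee})^0$ is a non-zero finite object of the closed point containing $I$, and generates it. Consequently, $I$ is built from $A^{\vee}$ by colimits and the action of $\PR$. Thus $A^{\vee}\Box(-)$ is conservative, and Lemma \ref{lem:morita} applies.
\end{proof}

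Given artinian tensor 2-categories $\fC$ and $\fD$, we write $\fC\rightsquigarrow\fD$ if $\fD\simeq\Bimod_{\fC}(A)$ for a non-zero finite algebra $A$, and the forgetful 2-functor $\fD\rightarrow\fC$ preserves finite objects. This is the analogue of the Morita equivalences of \cite{D8}. The relation is stable under products with a third artinian tensor 2-category. It is also transitive: an algebra $A'$ in $\Bimod_{\fC}(A)$ is an algebra in $\fC$ under $A$, with the same bimodules.

\begin{Remark}\label{rem:reflect}
Suppose that $\Bimod_{\fC}(A)\simeq\Mod(\cB)$ with $\cB$ a finite braided tensor 1-category. Then a bimodule $M$ is finite in $\Mod(\cB)$ if and only if its underlying object is finite. Indeed, the 2-functor $M\mapsto Hom_{\fC}(P,M)$ is the relative tensor product with the non-zero finite $\cB$-module $Hom_{\fC}(P,A)$, so that \ref{T2} applies.
\end{Remark}

\section{The Structure of Artinian Tensor 2-Categories}

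In the next three subsections, $\fG=\Mod(\cC)$ is a super artinian tensor 2-category with $\Omega\fG=\cS$. We identify $\fG$ with a twisted group 2-category, and then reduce the general case to this one.

\subsection{Closed Points}

\begin{Lemma}\label{lem:kunneth}
For finite objects $X$ and $Y$ of $\fG$, the functor
\[\Box:End(X)\bS End(Y)\rightarrow End(X\Box Y)\]
is fully faithful, and its image is closed under subquotients.
\end{Lemma}
\begin{proof}
Set $U=X^{\vee}\Box X$ and $W=Y\Box Y^{\vee}$, where the duals are chosen so that evaluation is a 1-morphism $U\rightarrow I$ and coevaluation is a 1-morphism $I\rightarrow W$. Taking mates identifies our functor with the composition functor
\[Hom(U,I)\bS Hom(I,W)\rightarrow Hom(U,W).\]
As $U$ is finite, the source is $Hom(U,I\bS Hom(I,W))$. As $I$ generates its closed point and $End(I)=\cS$, we have $I\bS Hom(I,W)\simeq W^0$. The functor is thus the inclusion of $Hom(U,W^0)$ in $Hom(U,W)$. Its image consists of the objects killed by an ideal, and is therefore closed under subquotients.
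\end{proof}

\begin{Proposition}\label{prop:points}
Every simple object $X$ of $\fG$ is invertible and has $End(X)=\cS$.
\end{Proposition}
\begin{proof}
Let $d=\mathrm{FPdim}(End(X))$. Since $End(X^{\vee})\simeq End(X)^{mop}$, the product $End(X)\bS End(X^{\vee})$ is a finite tensor 1-category of dimension $d^2/2$. By Lemma \ref{lem:kunneth}, it sits in $End(X\Box X^{\vee})$ as a full sub-1-category closed under subquotients. In particular, $X\Box X^{\vee}$ is simple, and so lies in a closed point. This is the closed point of $I$, because $Hom(I,X\Box X^{\vee})\neq0$.

By Lemma \ref{lem:points}, $End(X\Box X^{\vee})$ is a finite tensor 1-category of dimension $2$. Hence $d^2/2\leq2$. As $End(X)$ contains $\cS$, the two are equal.

Up to equivalence, $\Mod(\cS)$ has two simple objects, the supermodules over $\kk$ and over the Clifford algebra $Cl_1$, and both are invertible. So $X\Box X^{\vee}$ is invertible. The same argument applies to $X^{\vee}\Box X$, so that $X$ is invertible.
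\end{proof}

\subsection{Lifting along the Nilradical}

For a finite-dimensional commutative superalgebra $R$, we abbreviate $\Mod(\cS_R)$ to $\Mod(R)$.

\begin{Proposition}\label{prop:lifting}
There is a finite-dimensional commutative superalgebra $H$ such that $\fG\simeq\Mod(H)$ as super artinian 2-categories.
\end{Proposition}
\begin{proof}
Write $\cC=\cT_K$, and $\cC_n=\cT_{K/J^n}$. By Proposition \ref{prop:points}, every closed point is equivalent to $\Mod(\cS)$. Hence $\cC_1$ is a finite product $\prod_{i=1}^r\Bimod_{\cS}(R_i)$, for some finite-dimensional superalgebras $R_i$.

The bimodule $R_i\otimes R_i$ is projective, and so therefore is its dual $R_i^*\otimes R_i$. Thus $R_i$ is self-injective. It follows that the algebra $A_1:=\prod_iEnd_{\kk}(R_i)$ is a projective object of $\cC_1$. Its 1-category of bimodules in $\cC_1$ is $\cS^r$, so it is separable. Let $A$ be the projective cover of $A_1$ in $\cC$, and set $A_n=A/J^nA$. We lift the algebra structure from $A_n$ to $A_{n+1}$.

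Let $N=J^nA/J^{n+1}A$. As $A\otimes A$ is projective, the multiplication of $A_n$ lifts to a morphism $\mu:A_{n+1}\otimes A_{n+1}\rightarrow A_{n+1}$. The ideal $J$ is central, so $\mu$ induces actions of $A_1$ on both sides of $N$. They are compatible with the surjection $(J^n/J^{n+1})\otimes A_1\rightarrow N$, and therefore make $N$ a unital $A_1$-bimodule. The failure of associativity of $\mu$ is a Hochschild 3-cocycle $A_1^{\otimes3}\rightarrow N$. It is a coboundary by separability, so we may choose $\mu$ to be associative.

To lift the unit, let $E$ be the fiber product of $\mathds{1}\rightarrow A_n\leftarrow A_{n+1}$ in $\cC_{n+1}$. It has projections $\epsilon:E\rightarrow\mathds{1}$ and $\iota:E\rightarrow A_{n+1}$, and $\epsilon$ is surjective with kernel $N$. The morphism
\[\iota\otimes\epsilon+\epsilon\otimes\iota-\mu(\iota\otimes\iota):E\otimes E\rightarrow A_{n+1}\]
vanishes on $N\otimes E$ and on $E\otimes N$. It thus descends to a morphism $u:\mathds{1}\rightarrow A_{n+1}$. The operator $\epsilon\otimes Id-\mu(\iota\otimes Id)$ sends $E\otimes A_{n+1}$ into $N$ and kills $E\otimes N$, so applying it twice gives zero. This says that $u$ is a left unit, and it is a right unit by symmetry. As $J$ is nilpotent, $A$ becomes an algebra in $\cC$.

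We claim that $A$ is a projective bimodule. The bimodule $A\otimes A\otimes A$ is projective, and its reduction modulo $J$ has $A_1$ as a summand. Lifting the idempotent gives a projective bimodule $A'$ and a map $A'\rightarrow A$ that is invertible modulo $J$. This map is surjective by nilpotence, and it splits in $\cC$. Its kernel thus vanishes modulo $J$, and so is zero. This proves the claim.

Every simple $A$-bimodule is killed by $J$, and is therefore a quotient of $A$ or of $e\otimes A$. By \ref{H2}, we get $\Bimod_{\cC}(A)\simeq\cS_H$, where $H$ is the commutative superalgebra of bimodule endomorphisms of $A$. Finally, $A^{\vee}\otimes(-)$ is exact, and it kills no simple object, as one sees in $\cC_1$. By Lemma \ref{lem:morita}, $P_A$ is a finite generator of $\fG$, and its endomorphisms are $\cS_H$.
\end{proof}

\subsection{Twisted Group 2-Categories}

For a finite-dimensional commutative superalgebra $R$, let $\mathbf{u}(R)$ be the Picard 2-groupoid of those $\cS_R$-modules that are equivalent, over each local factor $R'$ of $R$, to $\cS_{R'}$ or to $\cS_{R'\otimes Cl_1}$. For $R$ local, its homotopy groups are $\mathbb{Z}/2$, $\mathbb{Z}/2$, and the group of even units of $R$.

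Let $\mathbf{Q}$ be the following symmetric monoidal subcategory of super 2-categories. Its objects are the $\Mod(R)$. Its morphisms $\Mod(R)\rightarrow\Mod(R')$ are the bimodules whose underlying $\cS_R$-module $\ell$ lies in $\mathbf{u}(R)$. The module endofunctors of such an $\ell$ are $\cS_R$, so by \ref{H2} the action of $\cS_{R'}$ amounts to a map $f:\mathrm{Spec}\,R\rightarrow\mathrm{Spec}\,R'$. Composition is given by
\[(f',\ell')\circ(f,\ell)=(f'f,\ell\otimes f^*\ell').\]
In other words, $\mathbf{Q}$ is the right fibration over finite superschemes classified by $B\mathbf{u}$. An algebra in $\mathbf{Q}$ is therefore a finite monoid superscheme together with a monoid map to $B\mathbf{u}$ (see \cite[Section 2.2.2]{HA}).

\begin{Definition}
For a finite supergroup scheme $\cG$, let $\mathsf{H}(\cG)$ be the abelian group of homotopy classes of monoid maps $\cG\rightarrow B\mathbf{u}$. For $\pi$ in $\mathsf{H}(\cG)$, we write $\TS^{\pi}(\cG)$ for the corresponding super monoidal 2-category. Its underlying 2-category is $\Mod(\cO(\cG))$.
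\end{Definition}

\noindent By construction, a homomorphism $f:\cG\rightarrow\cG'$ induces a monoidal 2-functor $\TS^{f^*\pi}(\cG)\rightarrow\TS^{\pi}(\cG')$. Further, $\bS$ corresponds to the product of supergroups with the sum of the twists.

\begin{Theorem}\label{thm:strongly}
Every super artinian tensor 2-category $\fG$ with $\Omega\fG=\cS$ is equivalent to $\TS^{\pi}(\cG)$ for some finite supergroup scheme $\cG$ and some $\pi$ in $\mathsf{H}(\cG)$.
\end{Theorem}
\begin{proof}
Write $\fG=\Mod(H)$, with regular module $P$. For a closed point $g$ of $\mathrm{Spec}\,H$, let $X_g$ be the fiber of $P$ at $g$, which is a simple object. The unit $I$ is simple, so it is a morphism of $\mathbf{Q}$. The product is given by the finite bimodule $P\Box P$, and we must show that it lies in $\mathbf{u}(H\otimes H)$.

We work over the local factor $R$ of $H\otimes H$ at a point $(g,h)$. The fiber of $P\Box P$ at this point is $X_g\Box X_h$. This object is invertible by Proposition \ref{prop:points}, hence simple, so that its underlying super 1-category is $\cS$ or $\cS_{Cl_1}$. After tensoring with $Cl_1$ if necessary, $P\Box P$ is thus given over $R$ by the modules over a finite $R$-superalgebra $E$ whose fiber is $\kk$. By Nakayama's lemma, $R\rightarrow E$ is surjective. By Lemma \ref{lem:kunneth}, $H\otimes H$ acts faithfully on $P\Box P$, so $R\rightarrow E$ is also injective.

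Hence $\fG$ is an algebra in $\mathbf{Q}$, and $\cG=\mathrm{Spec}\,H$ is a monoid. Its closed points are invertible, since the $X_g$ are. The shear map $(x,y)\mapsto(x,xy)$ is then a map of finite flat $\cG$-superschemes that is invertible on every fiber. It is an isomorphism, so $\cG$ is a group.
\end{proof}

By Kostant's theorem (see \cite{AEG}), we have $\cG=V\rtimes G$. Here $G=\cG(\kk)$ is a finite group, and $V$ is a purely odd vector group. In the next lemma, symmetric powers are those of the underlying ordinary vector space.

\begin{Lemma}\label{lem:cohomology}
Restriction to $G$ and to $V$ gives an isomorphism
\[\mathsf{H}(V\rtimes G)\cong\mathsf{H}(G)\oplus(\mathrm{Sym}^4V^*)^G.\]
The group $\mathsf{H}(G)$ is built from subquotients of $H^2(G,\mathbb{Z}/2)$, $H^3(G,\mathbb{Z}/2)$, and $H^4(G,\kk^{\times})$.
\end{Lemma}
\begin{proof}
The group $\mathsf{H}(\cG)$ is $\pi_0$ of the pointed totalization of $B^2\mathbf{u}(\cO(\cG^{\bullet}))$. For $\cG=G$, the Postnikov tower of $\mathbf{u}(\kk)$ gives the last claim.

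Let $\mathfrak{n}(R)$ be the even part of the nilradical of $R$. The quotient $R\rightarrow R_{red}$ splits naturally, so the exponential gives a natural equivalence $\mathbf{u}(R)\simeq\mathbf{u}(R_{red})\times B^2\mathfrak{n}(R)$. Thus $\mathsf{H}(\cG)$ is the sum of $\mathsf{H}(G)$ and the fourth cohomology of $\mathfrak{n}(\cO(\cG^{\bullet}))$. Since $H^4(G,\kk)=0$, the latter is the even part of $H^4(\cG,\kk)=H^4(V,\kk)^G$. Finally, $H^n(V,\kk)=\mathrm{Sym}^nV^*$, placed in parity $n$.
\end{proof}

\noindent We call $\pi|_V$ the \emph{quartic form} of $\pi$.

\subsection{The General Case}

Let $\fC$ be a super artinian tensor 2-category, and set $\cB=\Omega\fC$.

\begin{Construction}\label{con:G}
By Deligne's theorem \cite{Del}, there is a super fiber functor $\cZ_{(2)}(\cB)\rightarrow\cS$, which we may take to restrict to the identity on $\cS$. It is the free module functor of a simple commutative algebra $O$ in $\cZ_{(2)}(\cB)$. By \ref{T1}, $\cA:=\cB_O$ is a finite braided tensor 1-category. A transparent $O$-module centralizes the free modules, and so is transparent in $\cB$. Hence $\cZ_{(2)}(\cA)=\cS$. We set
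\[\fC':=\fC\bS\Mod(\cA^{rev}),\qquad\cB':=\Omega\fC'=\cB\bS\cA^{rev}.\]
By Lemma \ref{lem:closure}, $\fC'$ is an artinian tensor 2-category. By \ref{T3}, there is a dominant braided functor $\cB'\rightarrow\cZ_{\cS}(\cA)$. It makes $\cA$ into a finite algebra $A$ in $\Mod(\cB')\subseteq\fC'$. We put $\fG:=\Bimod_{\fC'}(A)$.
\end{Construction}

\begin{Theorem}\label{thm:structure}
The 2-category $\fG$ is equivalent to $\TS^{\pi}(\cG)$ for some $\cG$ and $\pi$, and we have $\fC\rightsquigarrow\TS^{\pi}(\cG)\bS\Mod(\cA)$.
\end{Theorem}
\begin{proof}
Let $P$ be the regular generator of $\fC'$. Then $F:=A\Box P\Box A$ generates $\fG$. By \ref{H1}, $End(F)$ is the relative tensor product of $End(P)$ with $\cA^{mop}\boxtimes\cA$ over $\cB'\boxtimes\cB'^{rev}$. It is artinian by Lemma \ref{lem:closure}. As $Hom(F,M)=Hom_{\fC'}(P,M)$, the finite objects of $\fG$ are the bimodules whose underlying object is finite.

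The bimodule $F\Box_AF=A\Box P\Box A\Box P\Box A$ is finite. On either side, $F$ is a free $A$-module on a finite object, so it has finite duals. As every finite object is of the form $F_T$, finite objects are closed under products and have finite duals.

The bimodule endomorphisms of $A$ are the objects of $\cZ(\cA)$ that centralize the image of $\cB'$. By dominance and \ref{T3}, these form $\cZ_{(2)}(\cZ_{\cS}(\cA))=\cS$. So $\fG$ is a super artinian tensor 2-category with $\Omega\fG=\cS$, and Theorem \ref{thm:strongly} applies.

Finally, view $\cA$ as an algebra in $\Mod(\cS)$. By \ref{T2} and \ref{T3}, its bimodules form $\Mod(\cA^{rev})\bS\Mod(\cA)$. Therefore
\[\fC\rightsquigarrow\fC'\bS\Mod(\cA)\rightsquigarrow\fG\bS\Mod(\cA).\qedhere\]
\end{proof}

\noindent The factor $\Mod(\cA)$ is Morita invertible over $\cS$, with inverse $\Mod(\cA^{rev})$, by the last paragraph of the proof.

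\section{Morita Connectedness and Dualizability}

\subsection{Realizable Twists}

\begin{Definition}
A class $\pi$ in $\mathsf{H}(\cG)$ is \emph{realizable} if there is a super tensor 1-category $\mathcal{R}$ such that $\Mod(\mathcal{R})$ carries a super right action of $\TS^{\pi}(\cG)$ that preserves finite objects.
\end{Definition}

\noindent Realizable classes are closed under pullback, by restriction of modules. They are closed under sums, as one sees by taking the product $\bS$ of two modules and restricting along the diagonal.

\begin{Proposition}\label{prop:connected}
If the twist of the super artinian tensor 2-category $\fG=\TS^{\pi}(\cG)$ is realizable by $\mathcal{R}$, then $\cG$ acts on $\cZ_{\cS}(\mathcal{R})$, the equivariantization $\cZ_{\cS}(\mathcal{R})^{\cG}$ is a finite braided tensor 1-category, and $\fG\rightsquigarrow\Mod(\cZ_{\cS}(\mathcal{R})^{\cG})$.
\end{Proposition}
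\begin{proof}
Let $N$ be the regular generator of $\fN=\Mod(\mathcal{R})$, and let $P$ be that of $\fG$. As $N\Box P$ is finite, the right adjoint $\underline{Hom}(N,-)$ of $N\Box(-)$ is a 2-functor. It is conservative because $N$ is a generator, and $\fG$-linear because $P$ has duals. By \ref{H2}, we have $\fN\simeq\LMod_{\fG}(A)$. The algebra $A$ is finite, since $Hom(P,A)=Hom(N\Box P,N)$. By \ref{H1}, $\fD:=\Bimod_{\fG}(A)$ is the 2-category of module endofunctors of $\fN$.

Let $End(\fN)=\Mod(\mathcal{R}^{mop}\bS\mathcal{R})$ be the 2-category of all super endofunctors. By \ref{T2}, it is generated by $Id$, whose endomorphisms are $\cZ:=\cZ_{\cS}(\mathcal{R})$. For $F$ in $\fD$, the bar resolution expresses $Hom_{\fD}(Id,F)$ as a totalization. Its $n$-th term is a $Hom$-1-category between two 2-functors $\fN\bS\fG^{\bS n}\rightarrow\fN$.

We may regard these two 2-functors as $\cO(\cG^n)$-linear endofunctors of the base change of $\fN$ to $\cO(\cG^n)$. They are then the base changes of $Id$ and $F$, each composed with the action of the universal point of $\cG^n$. That action is invertible, because $\cG$ is a group and $\pi$ takes invertible values. The $n$-th term is thus the base change of $Hom_{End(\fN)}(Id,F)$ to $\cO(\cG^n)$, and the cosimplicial maps are base changes up to equivalence. In other words, $\cG$ acts on $Hom_{End(\fN)}(Id,F)$, and
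\[Hom_{\fD}(Id,F)=Hom_{End(\fN)}(Id,F)^{\cG}.\]

A super 1-category with a $\cG$-action is a module over the finite tensor 1-category of $\cO(\cG)$-supermodules under convolution. Its invariants are the module functors out of $\cS$. By \ref{T2}, taking invariants is a conservative 2-functor that preserves finiteness. Hence $Id$ generates $\fD$, and $\fD\simeq\Mod(\cZ^{\cG})$ as monoidal 2-categories by \ref{H2}.

The braided 1-category $\cZ^{\cG}$ is finite. Its forgetful functor to $\cZ$ is exact, faithful, and monoidal, so its unit is simple. By uniqueness of duals, the dual of an equivariant object is equivariant. So $\cZ^{\cG}$ is a finite braided tensor 1-category, and we conclude by Remark \ref{rem:reflect}.
\end{proof}

\begin{Lemma}\label{lem:discrete}
For a finite group $G$, every class $\pi$ in $\mathsf{H}(G)$ is realizable.
\end{Lemma}
\begin{proof}
Free profinite groups have cohomological dimension at most one \cite{Ser}. Writing $G$ as a quotient of one, we see that every class in $H^n(G,\mathbb{Z}/m)$ with $n\geq2$ dies on some finite group surjecting onto $G$. Every class in $H^4(G,\kk^{\times})$ comes from finite coefficients. Treating the three layers of $\mathsf{H}(G)$ in turn, we find a surjection $\widetilde{G}\rightarrow G$ of finite groups that kills $\pi$.

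This gives a monoidal 2-functor $\TS(\widetilde{G})\rightarrow\TS^{\pi}(G)$. Consider the coinvariants of $\TS^{\pi}(G)$ for the resulting left action of $\widetilde{G}$. They form a right $\TS^{\pi}(G)$-module. As $\widetilde{G}$ permutes the components transitively, they are also the coinvariants of $\Mod(\cS)$ under the kernel of $\widetilde{G}\rightarrow G$. By Lemma \ref{lem:coinvariants}, this module realizes $\pi$.
\end{proof}

\begin{Proposition}\label{prop:norm}
A class $\pi$ in $\mathsf{H}(V\rtimes G)$ is realizable if and only if its quartic form $q\in\mathsf{H}(V)$ is.
\end{Proposition}
\begin{proof}
One direction is pullback. Conversely, let $\fN=\Mod(\mathcal{R})$ realize $q$. Write $V^{\times G}$ for the product of copies of $V$ indexed by $G$. The group $G$ permutes the factors of the algebra $\TS^q(V)^{\bS G}$ and of its module $\fN^{\bS G}$. The crossed product $\TS^q(V)^{\bS G}\rtimes G$ therefore acts on $\fN^{\bS G}=\Mod(\mathcal{R}^{\bS G})$, and this action preserves finite objects.

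The crossed product is an algebra in $\mathbf{Q}$, with underlying supergroup $V^{\times G}\rtimes G$. Its twist $\pi'$ is thus realizable, and restricts on $V^{\times G}$ to the sum of the copies of $q$.

Choose $t\in\kk$ with $t^4|G|=1$. The identity of $G$ and the map $v\mapsto(t\,g^{-1}v)_{g\in G}$ define a homomorphism
\[\phi:V\rtimes G\rightarrow V^{\times G}\rtimes G.\]
As $q$ is $G$-invariant, the quartic form of $\phi^*\pi'$ is $\sum_gq(t\,g^{-1}v)=t^4|G|\,q(v)=q(v)$. By Lemma \ref{lem:cohomology}, $\pi-\phi^*\pi'$ is pulled back from $\mathsf{H}(G)$, so it is realizable by Lemma \ref{lem:discrete}. Thus $\pi$ is a sum of two realizable classes.
\end{proof}

\noindent The next proposition is the only step that requires a finite, rather than artinian, 2-category.

\begin{Proposition}\label{prop:finite}
If $\fC$ is a super finite tensor 2-category, the twist $\pi$ of Theorem \ref{thm:structure} is realizable.
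\end{Proposition}
\begin{proof}
We use the notation of Construction \ref{con:G}. The 2-category $\fC'$ is again finite, so it is the direct sum of its closed points. Write $\fC'=\Mod(\cB')\boxplus\mathfrak{R}$. As $\Mod(\cB')$ is generated by $I$, both summands are stable under multiplication by it on either side. Consequently,
\[\fG=\Bimod_{\Mod(\cB')}(A)\boxplus\Bimod_{\mathfrak{R}}(A).\]
Direct summands of $\Mod(\cO(\cG))$ correspond to idempotents of $\cO(\cG)$. The first summand contains the unit, and therefore contains $\TS^q(V)$, where $q$ is the quartic form of $\pi$. This summand acts from the right on $\Mod_{\Mod(\cB')}(A)\simeq\Mod(\cA)$, preserving finite objects. So $q$ is realizable, and Proposition \ref{prop:norm} applies.
\end{proof}

\subsection{Descent and the Main Theorem}

For an artinian tensor 2-category $\fC$, we write $\fC_{\cS}:=\fC\boxtimes\Mod(\cS)$. This is a super artinian tensor 2-category, which is finite if $\fC$ is.

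\begin{Lemma}\label{lem:descent}
If $\fC_{\cS}\rightsquigarrow\Mod(\cB_1)$ for a finite braided tensor 1-category $\cB_1$, then $\fC\rightsquigarrow\Mod(\cB)$ for a finite braided tensor 1-category $\cB$.
\end{Lemma}
\begin{proof}
Let $A$ be a finite algebra in $\fC_{\cS}$ such that $\fD_1:=\Bimod_{\fC_{\cS}}(A)$ is $\Mod(\cB_1)$. We also write $A$ for the underlying finite algebra in $\fC$, and set $\fD:=\Bimod_{\fC}(A)$.

The left and right actions of $A$ make $\fD$ a module over $\Mod(\cS\boxtimes\cS)$. The objects of $\fD_1$ are those of $\fD$ together with an identification of the two actions of $\cS$. Now, $\cS$ is the de-equivariantization of $\cS\boxtimes\cS$ by the copy of $\mathbf{Rep}(\mathbb{Z}/2)$ generated by $e\boxtimes e$. Therefore
\[\fD_1\simeq\fD\boxtimes_{\Mod(\mathbf{Rep}(\mathbb{Z}/2))}\Mod(\mathbf{Vect}).\]

Apply Lemma \ref{lem:algebra} to the algebra $\mathbf{Vect}$ in $\Mod(\mathbf{Rep}(\mathbb{Z}/2))$, whose bimodules form the group 2-category of $\mathbb{Z}/2$. We find that $\mathbb{Z}/2$ acts on $\fD_1$, and that the forgetful 2-functor $\fD_1\rightarrow\fD$ is the projection onto the coinvariants. In particular, the action does not change underlying objects in $\fC$. By Remark \ref{rem:reflect}, it preserves finite objects.

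By Lemma \ref{lem:coinvariants}, the unit $A$ generates $\fD$, and $\cB:=End_{\fD}(A)$ is a finite tensor 1-category. By \ref{H2}, $\cB$ is braided and $\fD\simeq\Mod(\cB)$ as monoidal 2-categories.
\end{proof}

\begin{Theorem}\label{thm:main}
For every finite tensor 2-category $\fC$, there are a non-zero finite algebra $A$ in $\fC$ and a finite braided tensor 1-category $\cB$ such that $\Bimod_{\fC}(A)\simeq\Mod(\cB)$. The 2-category $\Mod_{\fC}(A)$ is a Morita equivalence between $\fC$ and $\Mod(\cB)$.
\end{Theorem}
\begin{proof}
Apply Theorem \ref{thm:structure} to $\fC_{\cS}$. By Proposition \ref{prop:finite}, the twist is realized by some $\mathcal{R}$. Proposition \ref{prop:connected} then gives
\begin{equation}\label{eq:chain}
\fC_{\cS}\rightsquigarrow\TS^{\pi}(\cG)\bS\Mod(\cA)\rightsquigarrow\Mod\big(\cZ_{\cS}(\mathcal{R})^{\cG}\bS\cA\big).
\end{equation}
We conclude by Lemmas \ref{lem:descent} and \ref{lem:algebra}.
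\end{proof}

\begin{Remark}\label{rem:open}
The same proof shows that an artinian tensor 2-category is Morita equivalent to a connected one whenever its quartic form is realizable, for instance when it vanishes. We do not know whether any non-zero quartic form is realizable. Proposition \ref{prop:norm} lets us avoid this question for finite tensor 2-categories, because $\cA$ already realizes whichever form occurs.
\end{Remark}

\subsection{Dualizability and Field Theoretic Interpretation}

Let $\mathscr{Z}(\fC)$ be the Drinfeld center of $\fC$, that is, its 2-category of bimodule endofunctors. It is invariant under Morita equivalence, and we have $\Omega\mathscr{Z}(\Mod(\cB))\simeq\cZ_{(2)}(\cB)$ (see \cite{DN}).

\begin{Corollary}\label{cor:dualizable}
Let $\fC$ be a finite tensor 2-category, and let $\cB$ be as in Theorem \ref{thm:main}. Then $\cB$ is 3-dualizable in the Morita 4-category of \cite{BJS}, and the following are equivalent:
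\begin{enumerate}
\item The braided 1-category $\cB$ is fully dualizable.
\item The 1-category $\Omega\mathscr{Z}(\fC)$ is semisimple.
\item The symmetric center of $\Omega\fC$ is semisimple.
\item The supergroup scheme $\cG$ associated to $\fC_{\cS}$ is an ordinary finite group.
\end{enumerate}
\end{Corollary}
\begin{proof}
The first claim is \cite[Theorem 5.16]{BJS}. By \cite{D25}, $\cB$ is fully dualizable if and only if $\cZ_{(2)}(\cB)\simeq\Omega\mathscr{Z}(\fC)$ is semisimple. So 1 and 2 are equivalent.

The forgetful functor $\cZ_{\cS}(\mathcal{R})^{\cG}\rightarrow\cZ_{\cS}(\mathcal{R})$ is dominant. By \ref{T3}, the symmetric center of the last braided 1-category in \eqref{eq:chain} is therefore $\cS^{\cG}$, the super representations of $\cG$. Hence $\cZ_{(2)}(\cB)\boxtimes\cS\simeq\cS^{\cG}$, which is semisimple exactly when $V=0$. So 2 and 4 are equivalent.

Finally, apply Construction \ref{con:G} to $\Mod(\Omega\fC)_{\cS}$ in place of $\fC_{\cS}$. It produces the first summand of $\fG$ in the proof of Proposition \ref{prop:finite}, whose supergroup has the same odd part $V$. The equivalence of 2 and 4 for $\Mod(\Omega\fC)$ is then the equivalence of 3 and 4 for $\fC$.
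\end{proof}

Corollary \ref{cor:dualizable} is stated in the Morita 4-category of braided 1-categories. It applies to $\fC$ itself in any symmetric monoidal 4-category that receives the expected symmetric monoidal functor $\cB\mapsto\Mod(\cB)$ and in which the bimodules of Lemma \ref{lem:algebra} are equivalences. In that sense, it confirms the 3-dualizability predicted in \cite[Remark 3.2.4]{D10}.

Granting the cobordism hypothesis \cite{L}, a finite tensor 2-category thus determines a categorified framed 3-dimensional field theory, and every such theory already arises from a braided 1-category. It extends to dimension four precisely when $\cZ_{(2)}(\Omega\fC)$ is semisimple. In that case $\TS^{\pi}(\cG)$ is semisimple, and Theorem \ref{thm:structure} expresses the theory, over $\cS$, as the product of an invertible theory and a generalized Dijkgraaf--Witten theory. This is the shape found for fusion 2-categories in \cite[Section 3.4]{D10}. So, over $\cS$, a fully dualizable finite tensor 2-category differs from a semisimple one only by an invertible factor.

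\begin{thebibliography}{DHJ+24}

\bibitem[AEG01]{AEG} N.~Andruskiewitsch, P.~Etingof, S.~Gelaki. Triangular Hopf algebras with the Chevalley property. \emph{Michigan Math. J.} 49, 2001.

\bibitem[BJS21]{BJS} A.~Brochier, D.~Jordan, N.~Snyder. On dualizability of braided tensor categories. \emph{Compos. Math.} 157, 2021. arXiv:1804.07538.

\bibitem[CSZ25]{CSZ} K.~Coulembier, M.~Stroi\'nski, T.~Zorman. Simple algebras and exact module categories. arXiv:2501.06629.

\bibitem[DN21]{DN} A.~Davydov, D.~Nikshych. Braided Picard groups and graded extensions of braided tensor categories. \emph{Selecta Math.} 27, 2021.

\bibitem[D\'ec22]{D9} T.~D.~D\'ecoppet. Drinfeld centers and Morita equivalence classes of fusion 2-categories. arXiv:2211.04917.

\bibitem[D\'ec23a]{D8} T.~D.~D\'ecoppet. The Morita theory of fusion 2-categories. \emph{Higher Structures} 7, 2023.

\bibitem[D\'ec23b]{D10} T.~D.~D\'ecoppet. On the dualizability of fusion 2-categories. arXiv:2311.16827.

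\bibitem[D\'ec25]{D25} T.~D.~D\'ecoppet. Relative invertibility and full dualizability of finite braided tensor categories. arXiv:2506.16241.

\bibitem[DHJ+24]{Class} T.~D.~D\'ecoppet, P.~Huston, T.~Johnson-Freyd, D.~Nikshych, D.~Penneys, J.~Plavnik, D.~Reutter, M.~Yu. The classification of fusion 2-categories. arXiv:2411.05907.

\bibitem[DS24]{DSa} T.~D.~D\'ecoppet, S.~Sanford. Compact semisimple tensor 2-categories are Morita connected. Preprint, 2024.

\bibitem[DS26]{DSt} T.~D.~D\'ecoppet, M.~Stroi\'nski. Finite pre-tensor categories that are Morita equivalent to finite tensor categories. arXiv:2604.10753.

\bibitem[DSZ26]{DSZ} T.~D.~D\'ecoppet, M.~Stroi\'nski, T.~Zorman. Finite tensor 2-categories. arXiv:2610.37016.

\bibitem[Del02]{Del} P.~Deligne. Cat\'egories tensorielles. \emph{Mosc. Math. J.} 2, 2002.

\bibitem[DR18]{DR} C.~L.~Douglas, D.~J.~Reutter. Fusion 2-categories and a state-sum invariant for 4-manifolds. arXiv:1812.11933.

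\bibitem[DSPS19]{DSPS} C.~L.~Douglas, C.~Schommer-Pries, N.~Snyder. The balanced tensor product of module categories. \emph{Kyoto J. Math.} 59, 2019.

\bibitem[EGNO15]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik. \emph{Tensor Categories}. American Mathematical Society, 2015.

\bibitem[ENO10]{ENO} P.~Etingof, D.~Nikshych, V.~Ostrik. Fusion categories and homotopy theory. \emph{Quantum Topol.} 1, 2010.

\bibitem[Eve63]{Ev} L.~Evens. A generalization of the transfer map in the cohomology of groups. \emph{Trans. Amer. Math. Soc.} 108, 1963.

\bibitem[JFY21]{JFY} T.~Johnson-Freyd, M.~Yu. Fusion 2-categories with no line operators are grouplike. \emph{Bull. Aust. Math. Soc.} 104, 2021.

\bibitem[Lur09]{L} J.~Lurie. On the classification of topological field theories. \emph{Current Developments in Mathematics 2008}, 2009.

\bibitem[Lur17]{HA} J.~Lurie. \emph{Higher Algebra}. 2017.

\bibitem[Sch01]{Sch} P.~Schauenburg. The monoidal center construction and bimodules. \emph{J. Pure Appl. Algebra} 158, 2001.

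\bibitem[Ser97]{Ser} J.-P.~Serre. \emph{Galois Cohomology}. Springer, 1997.

\bibitem[Shi19]{Shi} K.~Shimizu. Non-degeneracy conditions for braided finite tensor categories. \emph{Adv. Math.} 355, 2019.

\bibitem[SY24]{SY} K.~Shimizu, H.~Yadav. Commutative algebras in braided monoidal categories and rigidity. Preprint, 2024.

\bibitem[WWW18]{WWW} J.~Wang, X.-G.~Wen, E.~Witten. Symmetric gapped interfaces of SPT and SET states: systematic constructions. \emph{Phys. Rev. X} 8, 2018.

\end{thebibliography}

\end{document}
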